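\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\one}{\mathbf 1}

\title{Informed but Inefficient: Real-time routing and the price of anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Drivers who follow live traffic reports take, at every junction, the route that currently looks quickest. If they share a destination they all reach it eventually, but how long this can take has remained open. For fluid queueing networks with total volume $U$ and total arc length $\tau$, Graf and Harks placed the price of anarchy of this behavior between $\Omega(U\log\tau)$ and $O(U\tau)$. We show that it is $\Theta(U\tau/\log\tau)$ whenever $U\ge\tau$, both for the last arrival time and for total travel time. The two bounds rest on one idea, which has a parallel in a recent model of social comparisons: when agents respond only to those ranked above them, an equilibrium can be analyzed from the top down. Here the ranking is by projected arrival time. The leading $V$ units of traffic can suffer a delay at most exponential in $V$. Conversely, traffic that runs a binary counter can hold up everyone behind it for exponentially long.
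\end{abstract}

\newpage
A navigation app looks at the queues on the road, recommends the quickest route, and revises its advice as the queues change. Each recommendation is sensible when it is made. So one might expect traffic that is guided in this way, and is bound for a single destination, to drain at a reasonable pace. In the worst case it hardly drains at all.

The standard model of this behavior is the \emph{instantaneous dynamic equilibrium} (IDE). With one destination, every IDE empties the network in finite time \citep{GHS}. \citet{GH} asked how this time compares with what a planner could achieve. They proved that the worst ratio, the price of anarchy, is $O(U\tau)$ and $\Omega(U\log\tau)$, where $U$ is the volume of traffic and $\tau$ is the sum of the arc lengths. This leaves an exponential gap in the dependence on the network.

We close the gap. Our main result is that the price of anarchy is
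\[
\Theta\big(U\tau/\log\tau\big)\qquad\text{for all } U\ge\tau .
\]
Neither of the earlier bounds is tight. The same answer holds when welfare is measured by total travel time.

The approach has a parallel in a paper on a different subject. In \citet{AEGL}, people compare their consumption only with that of friends who consume more. The top class is then unaffected by everyone else, and the other classes can be dealt with one at a time. Traffic has a hierarchy of the same kind. Rank drivers by the time they would arrive if they met no further delay. A driver takes a detour only to avoid queues of drivers who rank at least as high as she does.

This hierarchy limits how much harm the leaders can do. A queue spreads out the traffic that passes through it. A small group that has been spread out cannot queue again until it is bunched back together, and that requires a detour caused by someone further ahead. So each additional unit of traffic can multiply the number of disruptions by at most a constant. Blocking a network for a time of order $\tau$ therefore uses up at least order $\log\tau$ units, which escape to the destination.

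The hierarchy also shows how to attain this bound. A single queue is visible to everyone behind it, so it can bunch up all the trailing groups at once. Then $k$ groups behave like the $k$ bits of a counter and produce $2^k-1$ queues. These queues keep all other traffic circling on a short ring.

\paragraph{A Roadmap.} Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} gives the model. Section~\ref{sec:behavior} describes the hierarchy and bounds the delay of the leaders. Section~\ref{sec:welfare} states the results on the price of anarchy. Section~\ref{sec:slow} presents the slow networks, and Section~\ref{sec:discussion} concludes. All proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}
We use an idea with a parallel in the literature on social comparisons to answer a question from the literature on dynamic traffic.

\paragraph{Dynamic traffic.} The queueing model goes back to \citet{Vickrey}, and route choice based on current conditions is treated by \citet{RB}. \citet{GHS} establish that IDE exist, that they terminate when there is one sink, and that they can cycle forever when there are several.

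The closest work is \citet{GH}, whose two bounds are, to our knowledge, the best previously known. Three ingredients below come from these two papers. The first is that a sufficiently small volume cannot force a detour. The second is the plan of pairing a cycle with blocking gadgets. The third is an entrance that lures equilibrium traffic away from a fast route. We add the exponential bound on the delay of the leaders and the counter that matches it. Our proof also uses the departure curve of a constant-rate server, a standard tool in network calculus \citep{LBT}.

A separate line of work studies drivers who foresee future queues \citep{KS,CCL}. There the price of anarchy is $e/(e-1)$ if the inflow rate may be reduced \citep{CCO}. Recent progress includes a counterexample to the associated monotonicity conjecture \citep{Correa} and a link between equilibrium computation and exchange markets \citep{CCCOOV}. That is a different equilibrium concept, and its bounds do not transfer to IDE.

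\paragraph{One-sided comparisons.} Status games on networks in which only upward comparisons matter are studied by \citet{IKMS}. \citet{AEGL} make the costs convex and assess them separately for each friend. They solve for equilibrium starting from the top class, and in their richer model they remove classes one by one in a peeling argument. Our analysis is likewise top-down, and also charges a convex cost term by term, here queue by queue. None of their results is invoked. The difficulty in our setting is that the ranking is continuous and changes over time, so the peeling has to be quantitative.

\section{Model}\label{sec:model}
\paragraph{Network.} There is a finite directed graph with a \emph{sink} $t$, which has no outgoing arcs and can be reached from every node. Arc $e$ has a \emph{capacity} $\nu_e$ and a \emph{length}, or free-flow travel time, $\tau_e$. Write $\tau:=\sum_e\tau_e$.

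\begin{ass}\label{ass}
All capacities and lengths are positive integers.
\end{ass}

\paragraph{Agents.} Agents form a continuum. They are released at each node $v\ne t$ at a rate $u_v(\theta)\ge0$, which is integrable and has bounded support. The total volume released is $U$, and $\theta_0$ is the time at which releases end. The network starts empty at time $0$.

\paragraph{Queues and Timing.} Flow enters arc $e$ at rate $f_e(\theta)\ge 0$ and joins a first-in first-out queue of volume $z_e(\theta)$. The queue is served at rate
\[
\sigma_e(\theta)=\begin{cases}\nu_e&\text{if }z_e(\theta)>0,\\ \min\{\nu_e,f_e(\theta)\}&\text{otherwise,}\end{cases}
\]
so $z_e'=f_e-\sigma_e$ almost everywhere. Flow reaches the head of $e$ exactly $\tau_e$ after it is served. At every node $v\neq t$ and almost every time, flow is conserved:
\[
\sum_{e\text{ out of }v}f_e(\theta)=u_v(\theta)+\sum_{e\text{ into }v}\sigma_e(\theta-\tau_e).
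\]
The current \emph{delay} on $e$ is $q_e(\theta):=z_e(\theta)/\nu_e$.

\paragraph{Information, Solution Concept.} Agents see all current delays. Let $\ell_v(\theta)$ be the distance from $v$ to $t$ when each arc costs $\tau_e+q_e(\theta)$. Arc $e=vw$ is \emph{active} at $\theta$ if $\ell_v(\theta)=\tau_e+q_e(\theta)+\ell_w(\theta)$. A flow is an \emph{IDE} if, for almost every $\theta$, only active arcs have $f_e(\theta)>0$.

\subsection{Discussion}
Assumption~\ref{ass} fixes the units. A detour adds at least one unit of time, and a delay of one requires a queue of volume at least one. Rational data can be rescaled to satisfy it, at the price of changing $U$ and $\tau$. An instance may have many IDE, because agents may split freely between active arcs. Our upper bounds hold for all of them.

\section{Behavior}\label{sec:behavior}
Let $d_v$ be the free-flow distance from $v$ to $t$. For an arc $e=vw$, define
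\[
\delta_e:=\tau_e+d_w,\qquad r_e:=\delta_e-d_v,\qquad D:=\max_e\delta_e .
\]
The \emph{detour} $r_e$ is a non-negative integer. Also $D\le\tau$, because a shortest path from $w$ does not use $e$.

Give each agent a \emph{stamp}: the time at which she would arrive if she did no more waiting and took no more detours. At node $v$ at time $\theta$ her stamp is $\theta+d_v$. It jumps by $r_e$ when she enters $e$, grows at rate one while she waits, and is otherwise constant. It ends equal to her arrival time. Agents with smaller stamps are \emph{ahead}.

\begin{rem}\label{rem:ahead}
Suppose $e=vw$ is active at time $\theta$, and fix a free-flow shortest path from $v$ to $t$. The delays on this path add up to at least $r_e$. The values $\delta_{e'}$ of its arcs are distinct integers, none larger than $d_v$. So every agent waiting on it has a stamp of at most $\theta+d_v$.
\end{rem}

In other words, an agent is pushed into a detour only by agents who are level with her or ahead of her. Those at the very front are never diverted. Our first result measures how quickly this protection wears off further down the ranking.

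\begin{prop}\label{prop:leaders}
Consider any IDE, and suppose that a volume of at least $V>0$ is in the network at time $\theta$. Then a volume of at least $V$ reaches the sink between time $\theta$ and time
\[
\theta+D+V+1+(2V+1)\,e^{24V}.
\]
\end{prop}

The term $D$ covers the journey itself. The last term bounds the accumulated delay, and it does not depend on the network.

To see the logic, imagine feeding all agents, in order of their stamps, into one server of rate one. Waiting in a real queue leaves the output of this server unchanged, since real queues are served at least as fast. It only reduces the server's backlog. Detours can change the output and rebuild the backlog. But a detour needs a total delay of at least one, and the queues that supply it use up backlog higher in the ranking. So if we discount backlog exponentially by rank, and fast enough, each disruption destroys more than it creates. This bounds the number of disruptions among the first $V$ units by $e^{24V}$.

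\section{Welfare}\label{sec:welfare}
We use two measures of cost. The \emph{makespan} is the time by which all agents have arrived. The \emph{total travel time} is the time from release to arrival, summed over agents. Applying Proposition~\ref{prop:leaders} with $V$ of order $\log D$ bounds both.

\begin{prop}\label{prop:upper}
Let $H:=4e^{24}D$ and $V_0:=1+\frac1{48}\ln D$. In every IDE:

\noindent(i) the makespan is at most $\theta_0+H\lceil U/V_0\rceil$, and

\noindent(ii) the total travel time is at most $UH\max\{1,U/V_0\}$.
\end{prop}

So the network drains at an average rate of order at least $(\log D)/D$. This improves on the $O(U\tau)$ bound in two ways: it gains a logarithm, and it replaces $\tau$ by $D$, which can be far smaller. The next result shows that, in terms of $U$ and $\tau$, only the constant can be improved.

\begin{prop}\label{prop:lower}
There is a constant $c_0>0$ such that, for all $U\ge\tau\ge6000$, some instance with a single source, volume at most $U$ and total length at most $\tau$ has:

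\noindent(i) a flow with makespan at most $71$ and total travel time at most $38U$, and

\noindent(ii) an IDE with makespan at least $c_0U\tau/\log\tau$ and total travel time at least $c_0U^2\tau/\log\tau$.
\end{prop}

For either measure of cost, let $\mathrm{PoA}(U,\tau)$ be the supremum of the ratio between the cost of an IDE and the least cost of any flow. The supremum is over all instances with volume at most $U$ and total length at most $\tau$. Combining the two results gives our headline.

\begin{prop}\label{prop:poa}
For both makespan and total travel time, and uniformly over $U\ge\tau\ge6000$,
\[
\mathrm{PoA}(U,\tau)=\Theta\!\left(\frac{U\tau}{\log\tau}\right).
\]
\end{prop}

\section{Understanding Slow Networks}\label{sec:slow}
We now describe the networks behind Proposition~\ref{prop:lower}. Most traffic, which we call the \emph{reserve}, circles a ring with nodes $o_0,\dots,o_7$. From each ring node, a \emph{ladder} leads to the sink. The reserve stays on the ring because, whenever it reaches a node, the ladder there shows a longer queue than the next ladder does.

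Fix $k\ge3$ and let $L:=2^{k+3}$. Each ladder has its own nodes $g$, $a_i$ and $b_i$ for $0\le i<L$, and we set $a_L=b_L=t$. We call $\{a_i,b_i\}$ \emph{rung} $i$. Table~\ref{tab} lists the arcs, where $B$ is an integer exceeding every flow rate that we use. Some lengths are half-integers, and we double them all at the end.

\begin{table}[ht]\centering
\caption{THE SLOW NETWORK}\label{tab}
\begin{tabular}{llcc}
\toprule
Part&Arc&Length&Capacity\\
\midrule
Ring&$o_j\to o_{j+1}$ (indices modulo $8$)&$1/2$&$B$\\
\midrule
Ladder $j$&access: $o_j\to g$&$1/2$&$B$\\
&meter: $g\to a_0$&$1$&$1$\\
&main lane: $a_i\to a_{i+1}$, $i\le L-1$&$1$&$1$\\
&side lane: $b_i\to b_{i+1}$, $i\le L-1$&$1$&$1$\\
&ramp: $a_i\to b_{i+1}$, $i\le L-2$&$2$&$1$\\
&merge: $b_i\to a_{i+1}$, $i\le L-2$&$1$&$1$\\
\midrule
Entrance&$s\to t$&$19$&$B$\\
&$s\to s'$&$17$&$B$\\
&$s'\to t$&$1$&$1$\\
&$s'\to o_0$&$3/2$&$B$\\
&$s'\to a_0$ and $s'\to b_0$, in each ladder&$3$&$B$\\
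\bottomrule
\end{tabular}
\end{table}

\subsection{Convoys}\label{sec:convoys}
A \emph{packet} is one unit of flow moving at rate one, and a \emph{convoy} is three packets. A convoy has an integer \emph{offset} $c$ and is in one of two states. If it is \emph{uncharged}, its packets pass $a_i$ back to back during $[c+i,c+i+3)$. If it is \emph{charged}, the first packet is instead on the side lane and passes $b_i$ during $[c+i+1,c+i+2)$, level with the second. There are two moves.

\paragraph{Firing.} A charged convoy \emph{fires at time $T$} as follows. Let $i=T-1-c$. During $[T-1,T)$ its first packet takes the merge from $b_{i-1}$ to $a_i$. The arc $a_i\to a_{i+1}$ then receives flow at rate two during $[T,T+1)$ and at rate one during $[T+1,T+2)$. Its delay is
\begin{equation}\label{eq:pulse}
\theta-T\ \text{ on }[T,T+1],\qquad 1\ \text{ on }[T+1,T+2],\qquad T+3-\theta\ \text{ on }[T+2,T+3].
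\end{equation}
The convoy reaches $a_{i+1}$ during $[T+1,T+4)$. So it is now uncharged, with offset $c+1$.

\paragraph{Charging.} An uncharged convoy with offset $c$ \emph{is charged at time $T$} if its first packet takes the ramp at $a_{T+1-c}$ during $[T+1,T+2)$. It keeps its offset. The ramp is a detour of one, so it is active when a convoy further ahead fires at time $T$.

\subsection{A case study: counting down}
Take three charged convoys, and record their states from front to back as $111$. At regular intervals, let the rearmost charged convoy fire and charge all those behind it. The states run through
\[
111\to110\to101\to100\to011\to010\to001\to000 .
\]
The leader fires once, the second convoy twice and the third four times. Likewise, $k$ convoys produce $2^k-1$ queues. Shortly before the count ends, the reserve releases $k$ fresh convoys, and the last firing charges them. So the reserve loses a volume of order $k$ in a time of order $2^k$, in a network whose total length is of order $2^k$.

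\section{Concluding Discussion}\label{sec:discussion}
\subsection{The Source of the Logarithm}
The same exponential appears on both sides of the argument. Proposition~\ref{prop:leaders} says that $V$ leaders can be held up for a time at most exponential in $V$, and the counter shows that they can hold up their followers for exponentially long. Inverting this relationship gives the factor $\log\tau$. We have not tried to optimize the constants.

\subsection{Ties}
Our slow equilibrium relies on how agents split between equally quick routes. This is legitimate for the price of anarchy, which concerns the worst equilibrium. We do not determine the cost of the best IDE.

\subsection{The Range of Parameters}
Propositions~\ref{prop:leaders} and~\ref{prop:upper} hold for every volume. The lower bound needs $U$ to be of order at least $\tau$, because the entrance uses that much traffic to hide the fast route. We make no claim of tightness when $U$ is much smaller than $\tau$.

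\newpage
\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\section{Proofs}
\paragraph{Preliminaries.} Fix an IDE. Shift time so that the moment considered in Proposition~\ref{prop:leaders} is $0$, and ignore agents who arrived earlier. An agent who will be released at $v$ at time $\xi$ has stamp $\xi+d_v$ until then. Let $G_\theta(x)$ be the volume whose stamp at time $\theta\ge0$ is strictly less than $x$. Writing $\alpha(\xi)$ for the rate of arrival at $t$,
\begin{align}
G_\theta(x)={}&\sum_v\int_\theta^\infty u_v(\xi)\one[\xi+d_v<x]\,d\xi+\sum_ez_e(\theta)\one[\theta+\delta_e<x]\notag\\
&+\sum_e\int_{\theta-\tau_e}^\theta\sigma_e(\xi)\one[\xi+\delta_e<x]\,d\xi+\int_0^\theta\alpha(\xi)\one[\xi<x]\,d\xi.\label{eq:G}
\end{align}
The four terms count agents who are unreleased, waiting, moving and arrived. Each term is non-decreasing and left-continuous in $x$, and vanishes for $x\le0$. For integers $n\ge0$, define the \emph{output} and the \emph{backlog} of a server of rate one by
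\[
A_n(x):=\min_{y\le x}\{G_n(y)+x-y\},\qquad W_n(x):=G_n(x)-A_n(x).
\]
Since $G_n(y)-y$ is lower semicontinuous and tends to infinity as $y\to-\infty$, there is a smallest minimizer. Dropping the index, for $h\ge0$ we have
\[
A(x+h)=\min\Big\{A(x)+h,\ \min_{x\le y\le x+h}\big(G(y)+x+h-y\big)\Big\}.
\]
This gives three properties.
\begin{itemize}
\item[(P1)] $A$ is non-decreasing and $1$-Lipschitz, and $0\le A\le G$.
\item[(P2)] $A(x+h)\ge\min\{A(x)+h,G(x)\}$. In particular, $A'(x)=1$ at almost every $x$ with $W(x)>0$.
\item[(P3)] If $G(x+h)-G(x)\ge h$ for all $h\in[0,q]$, then $A$ has slope one on $[x,x+q]$.
\end{itemize}

\subsection{Proof of Remark \ref{rem:ahead}}
The current cost of the path is $d_v$ plus the sum of its delays. This cost is at least $\ell_v(\theta)\ge\tau_e+d_w=d_v+r_e$. For an arc $e'$ on the path, $\delta_{e'}$ is the free-flow distance from its tail to $t$, which starts at $d_v$ and strictly decreases along the path. Agents waiting on $e'$ have stamp $\theta+\delta_{e'}$. \hfill\qed

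\subsection{Proof of Proposition \ref{prop:leaders}}
We need three lemmas. The first records how stamps move in one unit of time.

\begin{lem}\label{lem:account}
(i) $G_{n+1}(x)=G_n(x)-Q_n(x)-J_n(x)$, where
\[
Q_n(x):=\sum_{e:\;n<x-\delta_e\le n+1}z_e(x-\delta_e),\qquad
J_n(x):=\sum_{e=vw}\int_n^{n+1}f_e(\xi)\,\one[\xi+d_v<x\le\xi+\delta_e]\,d\xi .
\]
(ii) If $\xi\in[n,n+1]$ and $0\le h\le q_e(\xi)$, then $G_{n+1}(\xi+\delta_e+h)-G_{n+1}(\xi+\delta_e)\ge h$.
\end{lem}
\begin{proof}
\textbf{Part (i).} Fix $x$. As a function of $\theta$, the expression \eqref{eq:G} jumps down by $z_e(\theta)$ at $\theta=x-\delta_e$, and is absolutely continuous between these times. Using $z_e'=f_e-\sigma_e$ and flow conservation, its derivative is almost everywhere
\[
\sum_{e=vw}f_e(\theta)\big(\one[\theta+\delta_e<x]-\one[\theta+d_v<x]\big).
\]
Integrating over $(n,n+1]$ gives the claim.

\textbf{Part (ii).} The queue is served at rate $\nu_e$ throughout $(\xi,\xi+h)$, and $\xi\ge n+1-\tau_e$. If $\xi+h\le n+1$, the third term of \eqref{eq:G} contributes at least $\nu_eh\ge h$ to the difference. Otherwise the second and third terms contribute at least $z_e(n+1)+\int_\xi^{n+1}\sigma_e\ge z_e(\xi)\ge h$.
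\end{proof}

By part (i), $G_{n+1}\le G_n$, and so $A_{n+1}\le A_n$. Define
\[
y_n:=\inf\{x:A_{n+1}(x)<A_n(x)\},\qquad \rho_n:=A_n(y_n)=A_{n+1}(y_n),\qquad \varepsilon_n:=e^{-24\rho_n}\le1 .
\]
If $A_{n+1}=A_n$, set $y_n=\rho_n=\infty$ and $\varepsilon_n=0$. So $\rho_n$ is the rank down to which the output is undisturbed in period $n$. The second lemma says that a disturbance at this rank must be paid for strictly further ahead.

\begin{lem}\label{lem:trigger}
Suppose $y_n<\infty$. There are finitely many points $x_i$, at mutual distance at least one, and lengths $p_i>0$ with $\sum_ip_i=\frac14$, such that for every $i$:

(i) $A_{n+1}$ has slope one on $[x_i,x_i+p_i]$, and $A_{n+1}(x_i+p_i)\le\rho_n-\frac12$;

(ii) $G_{n+1}(x_i+p_i)\le\rho_n+\frac14$;

(iii) $G_n(x_i+h)-G_{n+2}(x_i+h)\ge p_i-h$ for $0<h<p_i$.
\end{lem}
\begin{proof}
\textbf{Step 1: a stamp that has been crossed.} Choose $x\le y_n+\frac14$ with $A_{n+1}(x)<A_n(x)$. Let $y$ be the smallest minimizer in the definition of $A_{n+1}(x)$. Then
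\begin{equation}\label{eq:y}
G_{n+1}(y)=A_{n+1}(y)\le A_{n+1}(x)\le\rho_n+\tfrac14 .
\end{equation}
Also $G_{n+1}(y)+x-y<A_n(x)\le G_n(y)+x-y$, so $Q_n(y)+J_n(y)>0$. Because $y$ is the smallest minimizer,
\begin{equation}\label{eq:idle}
G_{n+1}(y)-G_{n+1}(y-h)<h\qquad\text{for all }h>0 .
\end{equation}

\textbf{Step 2: it was crossed by a detour.} Suppose $Q_n(y)>0$. Then $z_e(y-\delta_e)>0$ for some $e$ with $y-\delta_e\in(n,n+1]$. By continuity, for small $h>0$ the time $\xi=y-\delta_e-h$ lies in $[n,n+1]$ and has $q_e(\xi)\ge h$. Lemma~\ref{lem:account}(ii) then contradicts \eqref{eq:idle}.

So $J_n(y)>0$. Hence there are a time $\xi\in(n,n+1)$ and an arc $e=vw$, active at $\xi$, with $r_e\ge1$ and $\xi+d_v<y$.

\textbf{Step 3: the queues behind the detour.} Let $e_i$ range over the arcs of a free-flow shortest path from $v$. Put $x_i:=\xi+\delta_{e_i}$ and $q_i:=q_{e_i}(\xi)$. By Remark~\ref{rem:ahead}, the $x_i$ are at mutual distance at least one, they are all less than $y$, and $\sum_iq_i\ge1$. By Lemma~\ref{lem:account}(ii) and \eqref{eq:idle}, $y\notin(x_i,x_i+q_i]$. So $x_i+q_i<y$. By Lemma~\ref{lem:account}(ii) and (P3), $A_{n+1}$ has slope one on $[x_i,x_i+q_i]$.

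The intervals $[x_i,x_i+\min\{q_i,1\}]$ have disjoint interiors and total length at least one. Keep only the leftmost part of their union, of total length $\frac14$. This consists of intervals $[x_i,x_i+p_i]$, and we discard indices with $p_i=0$. The remainder has length at least $\frac34$ and lies between the kept intervals and $y$. So $A_{n+1}(x_i+p_i)\le A_{n+1}(y)-\frac34$, and \eqref{eq:y} gives (i) and (ii).

For (iii), note that $\xi+h\in(n,n+2]$. So Lemma~\ref{lem:account}(i) gives
\[
G_n(x_i+h)-G_{n+2}(x_i+h)\ge z_{e_i}(\xi+h)\ge\nu_{e_i}(q_i-h)\ge p_i-h.\qedhere
\]
\end{proof}

The third lemma is the quantitative form of peeling.

\begin{lem}[Peeling]\label{lem:peel}
$\sum_{n\ge0}\varepsilon_n\le1$.
\end{lem}
\begin{proof}
\textbf{Step 1: a potential.} Let $m_n(x):=A_n(x+\frac18)-A_n(x-\frac18)$, and define
\[
\phi_n(x):=e^{-24A_n(x)}\,\frac{1-e^{-W_n(x)}}{m_n(x)},\qquad\Phi_n:=\int_{\mathbb R}\phi_n(x)\,dx,
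\]
with $\phi_n(x):=0$ where $W_n(x)=0$. (Dividing by $m_n$ allows for a detour caused by many tiny queues.) By (P2),
\[
1-e^{-W_n}\le8\min\{\tfrac18,W_n\}\le8m_n .
\]
So, again by (P2), $\phi_n\le8e^{-24A_n}A_n'$ almost everywhere. Hence, for every $x$,
\begin{equation}\label{eq:tail}
\int_x^\infty\phi_n\le\tfrac13e^{-24A_n(x)},\qquad\text{and}\qquad\Phi_n\le\tfrac13 .
\end{equation}

\textbf{Step 2: what a disturbance can add.} For $x\le y_n-\frac18$ we have $A_{n+1}(x)=A_n(x)$, $m_{n+1}(x)=m_n(x)$ and $W_{n+1}(x)\le W_n(x)$. So $\phi_{n+1}\le\phi_n$ there. Let
\[
C_n:=\int_{-\infty}^{y_n-1/8}(\phi_n-\phi_{n+1})\ \ge\ 0 .
\]
When $y_n$ is finite, $A_{n+1}(y_n-\frac18)\ge\rho_n-\frac18$. So by \eqref{eq:tail} the integral of $\phi_{n+1}$ over the rest of the line is at most $\frac13e^3\varepsilon_n\le7\varepsilon_n$. In all cases, therefore,
\begin{equation}\label{eq:drift}
\Phi_{n+1}\le\Phi_n-C_n+7\varepsilon_n .
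\end{equation}

\textbf{Step 3: what a disturbance must use up.} We claim that
\begin{equation}\label{eq:pay}
400\,\varepsilon_n\le C_n+C_{n+1}+20\,\varepsilon_{n+1}.
\end{equation}
This is clear if $\varepsilon_n=0$. It also holds if $\rho_{n+1}<\rho_n-\frac18$, since then $\varepsilon_{n+1}>e^3\varepsilon_n>20\varepsilon_n$. So suppose $\rho:=\rho_n$ is finite and $\rho_{n+1}\ge\rho-\frac18$.

Write $A:=A_{n+1}$ and take $x_i,p_i$ from Lemma~\ref{lem:trigger}. Define
\[
h_i:=\rho-A(x_i+p_i)\ge\tfrac12,\qquad M_i:=A(x_i+\tfrac12)-A(x_i-\tfrac12)>0 .
\]
Since $A$ is non-decreasing and $1$-Lipschitz, both $y_n$ and $y_{n+1}$ are at least $x_i+p_i+\frac38$. So the interval $(x_i,x_i+p_i)$ lies in the ranges of integration of both $C_n$ and $C_{n+1}$. On this interval $A_n=A_{n+2}=A$ and $m_n=m_{n+2}\le M_i$.

At $x=x_i+h$ in this interval, parts (ii) and (iii) of Lemma~\ref{lem:trigger} give
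\[
W_{n+2}(x)\le\rho+\tfrac14-A(x),\qquad W_n(x)-W_{n+2}(x)\ge p_i-h .
\]
Using $1-e^{-a}\ge\frac78a$ for $0\le a\le\frac14$, we get
\[
\phi_n(x)-\phi_{n+2}(x)\ \ge\ \frac{e^{-24A(x)}\,e^{-W_{n+2}(x)}}{M_i}\cdot\frac78(p_i-h)\ \ge\ \frac{e^{-1/4}\,\varepsilon_n\,e^{23h_i}}{M_i}\cdot\frac78(p_i-h).
\]
Integrate over $h$ and sum over $i$. Since $\frac7{16}e^{-1/4}>\frac13$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
C_n+C_{n+1}\ \ge\ \frac{\varepsilon_n}3\sum_i\frac{p_i^2\,e^{23h_i}}{M_i}\ \ge\ \frac{\varepsilon_n}{3}\cdot\frac{(1/4)^2}{\sum_iM_ie^{-23h_i}} .
\end{equation}

It remains to bound the denominator. The intervals $I_i:=[A(x_i-\frac12),A(x_i+\frac12)]$ have lengths $M_i$ and disjoint interiors. By the Lipschitz property, $I_i\subseteq[\rho-h_i-1,\rho]$. So
\[
\sum_iM_ie^{-23h_i}\ \le\ e^{-11}\sum_iM_ie^{-h_i}\ \le\ e^{-11}\sum_i\int_{I_i}e^{a+1-\rho}\,da\ \le\ e^{-10}.
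\]
As $e^{10}/48>400$, this and \eqref{eq:cs} prove \eqref{eq:pay}.

\textbf{Putting it together.} Let $S:=\sum_{n=0}^N\varepsilon_n$. Summing \eqref{eq:drift} gives $\sum_{n=0}^{N+1}C_n\le\frac13+7(S+1)$. Summing \eqref{eq:pay} then gives
\[
400S\le\tfrac23+14(S+1)+20(S+1).
\]
So $S\le1$ for every $N$.
\end{proof}

We can now prove the proposition. Let $X_n:=\min\{x:A_n(x)\ge V\}$.

\paragraph{Step 1: the starting point.} Every agent in the network at time $0$ has a stamp of at most $D$. So $G_0(D+1)\ge V$, and (P2) gives $X_0\le D+1+V$.

\paragraph{Step 2: one period.} We show that $X_{n+1}\le X_n+2V+1$. By (P2), it is enough to show that $G_{n+1}(X_n+V+1)\ge V$.

Consider the agents whose stamps at time $n$ are below $X_n$. Their volume is at least $V$. All lengths are at least one. So during $(n,n+1)$ each agent enters at most one arc, and does no waiting in this period before she enters it. If almost all of these agents avoid arcs with $r_e>V$, their stamps rise by at most $V+1$, and we are done.

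Otherwise some arc $e=vw$ with $r_e>V$ is active at a time $\xi\in(n,n+1)$ with $\xi+d_v<X_n$. By Remark~\ref{rem:ahead}, a volume greater than $V$ is waiting at time $\xi$ with stamps below $X_n$. These agents enter no further arc before time $n+1$. So their stamps at that time are below $X_n+1$, and we are again done.

\paragraph{Putting things together.} If $\rho_n\ge V$, then $X_{n+1}=X_n$. By Lemma~\ref{lem:peel}, at most $e^{24V}$ periods have $\rho_n<V$. So, for all $n$,
\[
X_n\le X:=D+1+V+(2V+1)e^{24V}.
\]
Take $n\ge X$. Then $G_n(X)\ge V$, and only the last term of \eqref{eq:G} contributes to $G_n(X)$. So a volume of at least $V$ arrives during $[0,X]$. \hfill\qed

\subsection{Proof of Proposition \ref{prop:upper}}
We have $e^{24V_0}=e^{24}\sqrt D$, $2V_0+1\le3\sqrt D$ and $V_0+1\le2D$. So for $V\le V_0$, the time allowed in Proposition~\ref{prop:leaders} is at most $3D+3e^{24}D\le H$. Let $N(\theta)$ be the volume in the network at time $\theta$. Then a volume of at least $\min\{N(\theta),V_0\}$ arrives during $[\theta,\theta+H]$.

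After $\theta_0$, each interval of length $H$ therefore either removes a volume $V_0$ or empties the network. This proves (i). For (ii), note that $\min\{N(\theta),V_0\}\ge N(\theta)\min\{1,V_0/U\}$, and integrate over $\theta$:
\[
\min\{1,V_0/U\}\int_0^\infty N(\theta)\,d\theta\le HU .
\]
The integral is the total travel time. \hfill\qed

\subsection{Proof of Proposition \ref{prop:lower}}
Use the network in Table~\ref{tab}. For convenience, releases begin at time $-30$. The \emph{local time} of ladder $j$ is the true time minus $j/2$. All ladders follow the same schedule in local time. \emph{Beat} $n$, for $n\ge1$, is local time $4n$.

\paragraph{Step 1: the schedule.} Fix an integer $R\ge2$. Group the beats into consecutive \emph{rounds}. There is one round of each size $3,4,\dots,k-1$ (none if $k=3$), followed by $R$ rounds of size $k$. A round of size $\kappa$ consists of $2^\kappa-1$ beats, say $n_0+1,\dots,n_0+2^\kappa-1$. It has $\kappa$ convoys of its own, numbered from front to back. Convoy $h$ has initial offset
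\[
4(n_0-\kappa+h-1)+2,\qquad h=1,\dots,\kappa .
\]

The convoys of the first round enter the ladder already charged (Step 5). Those of later rounds enter uncharged (Step 4), and are charged at beat $n_0$, the last beat of the previous round. At each beat of a round, its rearmost charged convoy fires, and its convoys behind that one are charged. Apart from these moves, packets stay in their lanes until they reach $t$.

Read the states of the convoys as a binary number, with convoy $1$ as the leading digit. This number starts at $2^\kappa-1$ and falls by one at each beat. So exactly one convoy fires at every beat, and convoy $h$ fires $2^{h-1}$ times.

The moves take place at rungs that exist. A convoy of a later round is first charged at a rung of at least $3$. The rungs of its subsequent moves only increase, and none exceeds $4(2^\kappa+\kappa)-5\le L-5$. The same holds in the first round, whose first firing is at rung $5$. Finally, suppose a convoy with offset $c$ is charged at time $T'$ and next fires at $T\ge T'+4$. Its first packet joins the side lane at rung $T'+2-c$, which is no later than the rung $T-2-c$ at which it must leave.

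\paragraph{Step 2: convoys do not interfere.} A convoy that reaches rung $i$ with offset $c$ enters arcs out of that rung only during $[c+i,c+i+3)$. Any queue it forms there is gone by $c+i+4$. So it is enough to show that, at every rung, the offsets of consecutive convoys differ by at least four.

Consider convoys $h$ and $h+1$ of one round. Convoy $h+1$ is charged at the start of the round and after each firing of $h$. It must then fire before $h$ does. So its $f$-th firing is at an earlier beat than the $f$-th firing of $h$. Its offset at that firing is larger by four, so the firing is also at an earlier rung. The initial gap of four is therefore never reduced, whether we compare at the same rung or at the same beat.

Now consider a round of size $\kappa$ followed by one of size $\kappa'\le\kappa+1\le2^{\kappa-1}$. The last convoy of the former ends with offset $4(n_0-1)+2+2^{\kappa-1}$. The first convoy of the latter starts with offset $4(n_0+2^\kappa-1-\kappa')+2$. The difference is at least $3\cdot2^{\kappa-1}>4$.

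So the only queues beyond $a_0$ are those in \eqref{eq:pulse}. At any time there is at most one in each ladder. It is on the main lane, and its delay $q$ is at most one.

\paragraph{Step 3: the ladders are in equilibrium.} The side lane has no queue, so $\ell_{b_i}=L-i$. Any route from $a_i$ that uses a ramp costs at least $L-i+1$. So $\ell_{a_i}=L-i+q$ if the queue is at rung $i$ or beyond, and $\ell_{a_i}=L-i$ otherwise. It follows that both lanes are always active.

A merge is used only during $[4n-1,4n)$. The previous queue has cleared by then, so the merge is active. A ramp is used only during $[4n+1,4n+2)$, when $q=1$. If the firing convoy has offset $c$, the queue is at rung $4n-1-c$. A convoy being charged has offset $c'\ge c+4$, so its ramp is at the earlier rung $4n+1-c'$. Hence that ramp is active.

\paragraph{Step 4: the ring is in equilibrium.} The reserve passes $o_j$ at a constant rate during local time $[4n+\frac12,4n+1)$, for $n=1,2,\dots$ This is consistent with the ring, since each arc has length $\frac12$ and a full lap takes time $4$.

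To supply a convoy with offset $4n+2$, the reserve sends flow into the access arc at rate $6$ during this window. The meter serves it during $[4n+1,4n+4)$, so it passes $a_0$ during $[4n+2,4n+5)$, as required. The meter has no queue during $[4n,4n+1]$, for any $n$. The convoys of a round are supplied at beats $n_0-\kappa,\dots,n_0-1$, all of which belong to the previous round. We give the reserve exactly the volume needed for the convoys of all rounds after the first. It is then exhausted before the last round begins.

Suppose the reserve is at $o_j$ at local time $4n+\Delta$, with $\Delta\in[\frac12,1)$. By \eqref{eq:pulse} and Step 3, leaving through ladder $j$ costs $L+\frac32+\Delta$. At the same moment the next ladder is $\Delta-\frac12$ past one of its beats, so leaving through it from $o_{j+1}$ costs $L+1+\Delta$. Continuing round the ring from $o_{j+1}$ costs at least $L+2$. So $\ell_{o_{j+1}}=L+1+\Delta$, and the ring arc out of $o_j$ also gives a cost of $L+\frac32+\Delta$. Both arcs out of $o_j$ are active. The meter is the only arc out of $g$, so it is always active.

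\paragraph{Step 5: the entrance is in equilibrium.} The convoys of the first round have offsets $-10$, $-6$ and $-2$. Send their packets from $s'$ directly to $a_0$ and $b_0$, as their charged state requires. Send the reserve from $s'$ to $o_0$ during $[3,\frac72)$. All this flow leaves $s'$ within $[-12,\frac72)$. There is no queue in any ladder before time $4$. So throughout this window, each of these arcs out of $s'$ gives a cost of $L+3$.

In addition, send flow into $s'\to t$ at rate $L+3$ during $[-13,-12)$, and at rate one during $[-12,\frac72)$. The cost of this arc rises from $1$ to $L+3$ in the first interval and stays there in the second. So every arc used at $s'$ is active.

Finally, release each agent at $s$ exactly $17$ time units before she is due at $s'$. All releases fall in $[-30,-\frac{27}2)$, before any queue exists. The route through $s'$ then costs $18$ and the direct arc costs $19$. So $s\to s'$ is active, and the flow is an IDE.

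\paragraph{Putting things together.} Double all lengths, stretch time by a factor of two while keeping all rates, and shift the first release to time $0$. All queues and costs double, so the flow remains an IDE. Assumption~\ref{ass} now holds. Sending everyone along $s\to t$ gives each agent a travel time of $38$ and a makespan of at most $71$. This proves (i).

The total length is at most $80L+205=640\cdot2^k+205$. Let $k$ be the largest integer for which this is at most $\tau$. Since $\tau\ge6000$, we have $k\ge3$, $2^k=\Theta(\tau)$ and $k=\Theta(\log\tau)$.

Each ladder has at most $k^2/2+kR$ convoys after the first round. So the total volume is at most
\[
2\Big(L+3+\tfrac{31}2+72+24\big(k^2/2+kR\big)\Big)\ \le\ 66\c2^k+48kR .
\]
Take $R:=\lfloor U/(96k)\rfloor$. As $U\ge\tau\ge640\cdot2^k$, the volume is at most $U$, and $R\ge\max\{2,U/(192k)\}$.

The makespan of the IDE is at least $8R(2^k-1)=\Omega(U\tau/\log\tau)$. Moreover, the convoys of the $i$-th round of size $k$ have total volume $48k$, and they spend at least $8(i-1)(2^k-1)$ in the network. So the total travel time is at least
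\[
192\,k\,(2^k-1)\,R(R-1)=\Omega(U^2\tau/\log\tau).
\]
This proves (ii). \hfill\qed

\subsection{Proof of Proposition \ref{prop:poa}}
The lower bounds follow from Proposition~\ref{prop:lower}. For the upper bounds, note that every agent needs at least one unit of time to arrive. So any flow has makespan at least $\theta_0+1$, and total travel time at least the volume released. By Proposition~\ref{prop:upper}, both ratios are at most $1+H+HU/V_0$.

The function $D/(1+\frac1{48}\ln D)$ is increasing for $D\ge1$, and $D\le\tau$. So this bound is $O(\tau+U\tau/\log\tau)$, which is $O(U\tau/\log\tau)$ when $U\ge\tau$. \hfill\qed

\end{document}
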